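\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Quadratic ergodic Bellman systems]{A sharp existence threshold for quadratic ergodic Bellman systems and games without stationary equilibria}
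\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the two-player stochastic differential game on the circle with additive controls, quadratic control costs and non-degenerate noise may have no stationary Nash equilibrium for the long-run average criterion. This happens on an open set of running costs, which contains smooth pairs whose two components are arbitrarily close to each other. The example is part of a dichotomy for a one-parameter family of ergodic Bellman systems: the system is solvable for all data if and only if its coupling constant is at most $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Stochastic differential games with unbounded controls and quadratic control costs lead to Bellman systems with quadratic growth in the gradient. For discounted and finite horizon games, such systems have a well developed existence theory, due to Bensoussan and Frehse \cite{BF84,BF00,BF02a} and extended in \cite{XZ18}. For two players who control a common scalar state, even bounded path-dependent terminal payoffs can now be treated \cite{Wan26}. The picture is less complete for the ergodic criterion. Stationary equilibria exist, under suitable recurrence and structural assumptions, when the players have a bounded effect on the drift \cite{BG92,CF17}. Ergodic systems with quadratic Hamiltonians were solved in \cite{BF95} and \cite[Chapter 4]{BF02b} under additional conditions on the Hamiltonians. Other results concern players who observe only their own states \cite{LL07,BaF16}, or games with a linear-quadratic or monotone structure \cite{BP14,Red26,CZ26}.

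To the best of our knowledge, existence has remained open for the most basic quadratic game. In this game two players steer a state on the circle $\T=\R/\Z$ according to
\begin{align}\label{basic}
dX_t=\big(\alpha_1(X_t)+\alpha_2(X_t)\big)\,dt+\sqrt2\,dB_t,
\end{align}
and player $i$ minimizes the long-run average of $\frac12\alpha_i(X_t)^2+f_i(X_t)$. Its Bellman system is the case $\kappa=1$ of
\begin{align}\label{erg}
-u_i''+\tfrac12(u_i')^2+\kappa\,u_1'u_2'+\lambda_i=f_i,\qquad i=1,2,
\end{align}
where the unknowns are the periodic functions $u_i$ and the constants $\lambda_i$. The maximum principle bounds $\lambda$. Unlike in the discounted case, it does not bound the oscillation of $u$, which is the starting point of the regularity theory for quadratic systems.

\subsection{Main results}
Our main result, Theorem \ref{thm.main}, states that \emph{the system \eqref{erg} is solvable for all continuous data if and only if $\kappa\le1/2$}. For each $\kappa>1/2$, and in particular for the game \eqref{basic}, there is a ball in $C(\T;\R^2)$ on which no solution exists. The center $f^*$ of the ball is smooth, satisfies $f_2^*(x)=f_1^*(-x)$, and can be chosen with $f_1^*-f_2^*$ arbitrarily small in any given $C^m$ norm. The existence half is elementary, and the substance of the theorem is non-existence.

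The proof starts from a Hopf--Cole transform, which turns $u_1+u_2$ into the ground state $W$ of a Schr\"odinger operator with potential $V+r^2$. Here $V$ is a multiple of $f_1+f_2$ and $r$ is a multiple of $u_1'-u_2'$. We let $V$ consist of two distant wells and take $f_1-f_2$ of size $\eps$. Proposition \ref{prop.lower} shows that $W$ concentrates in one well, and bounds the ground state energy from below to order $\eps^2$. Proposition \ref{prop.upper} gives an upper bound from the fact that $W$ must stay positive near the other well. For a suitable shape of $f_1-f_2$ the two bounds are incompatible. The sensitivity of double wells to small perturbations is familiar from linear spectral theory \cite{JMS81,Sim85}. The new difficulty is that $r$ is an unknown on which we have no bound between the wells. We handle it with the energy identity \eqref{energy}, which is useful for this purpose exactly when $\kappa>1/2$.

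We then draw consequences for games. In our example, the normalized discounted equilibrium costs depend on the initial state by an amount which does not vanish with the discount rate (Corollary \ref{cor.discount}). We also treat the games of \cite{BF00} and \cite[Section 3]{XZ18}, in which each player pays an additional cost $\theta\alpha_1\alpha_2$. Theorem \ref{thm.game} shows that stationary equilibria can fail to exist for every $\theta\in(-1,1/2)$, and always exist if $\theta<-1$, $\theta=1/2$ or $\theta>1$.

\subsection{Preliminaries and notations}
We write $\T_L=\R/L\Z$ and identify functions on $\T_L$ with $L$-periodic functions on $\R$. The supremum norm is denoted by $\norm{\cdot}$, the norm of a pair being the larger of the norms of its components. We set $\osc v=\max v-\min v$.

\begin{definition}
Given $f\in C(\T_L;\R^2)$, a \textbf{solution} of \eqref{erg} on $\T_L$ is a pair $(u,\lambda)\in C^2(\T_L;\R^2)\times\R^2$ which satisfies \eqref{erg} at every point.
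\end{definition}

The length of the circle plays no role: $(u,\lambda)$ is a solution on $\T$ with data $f$ if and only if $(u(\cdot/L),L^{-2}\lambda)$ is a solution on $\T_L$ with data $L^{-2}f(\cdot/L)$. Evaluating \eqref{erg} at the extrema of $u_i$ gives
\begin{align}\label{maxprin}
\min f_i\le\lambda_i\le\max f_i.
\end{align}
Set $A_\pm=(2\kappa\pm1)/4$. In terms of $p=u_1'+u_2'$ and $q=u_1'-u_2'$, solving \eqref{erg} amounts to finding periodic functions of mean zero such that
\begin{align}\label{pq}
\begin{cases}
p'=A_+p^2-A_-q^2+(\lambda_1+\lambda_2)-(f_1+f_2),\\
q'=\frac12pq+(\lambda_1-\lambda_2)-(f_1-f_2).
\end{cases}
\end{align}
When $\kappa>1/2$, both $A_\pm$ are positive, and we use throughout the notation
\begin{gather*}
\beta=\frac1{2A_+}\in(0,1),\qquad W=e^{-A_+(u_1+u_2)},\qquad r=\sqrt{A_+A_-}\,q,\qquad J=W^\beta r,\\
V=A_+(f_1+f_2),\qquad E=A_+(\lambda_1+\lambda_2),\\
h=\sqrt{A_+A_-}\,(f_1-f_2),\qquad \nu=\sqrt{A_+A_-}\,(\lambda_1-\lambda_2).
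\end{gather*}
Adding a constant to $u_1$ replaces $(W,J)$ by $(cW,c^\beta J)$ for some $c>0$, so we are free to normalize $W$. We also define the energy
\begin{align*}
G=(W')^2-\frac{r^2W^2}{1-\beta}=(W')^2-\frac{J^2W^{2-2\beta}}{1-\beta}.
\end{align*}

\begin{proposition}\label{prop.basic}
Let $\kappa>1/2$, and let $(u,\lambda)$ be a solution of \eqref{erg} on $\T_L$. Then
\begin{gather}
W''=(V-E+r^2)W,\qquad J'=(\nu-h)W^\beta,\label{red}\\
G'=2(V-E)WW'-\frac2{1-\beta}(\nu-h)JW^{2-\beta},\label{energy}\\
|\nu|\le\norm h,\qquad \norm J\le2\int_{\T_L}|h|W^\beta.\label{flux}
\end{gather}
\end{proposition}

\begin{proof}
We have $W''/W=A_+^2p^2-A_+p'$ and $J'=W^\beta(r'-\frac12pr)$, so \eqref{red} follows from \eqref{pq}. When we differentiate $G$, the two terms $\pm2J^2W^{1-2\beta}W'$ cancel, which leaves \eqref{energy}. Integrating the equation for $J$ gives $\nu\int_{\T_L}W^\beta=\int_{\T_L}hW^\beta$. Hence $|\nu|\le\norm h$ and $\int_{\T_L}|J'|\le2\int_{\T_L}|h|W^\beta$. Since $q$ has mean zero, $J$ vanishes somewhere, and \eqref{flux} follows.
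\end{proof}

\subsection{Assumptions}
Let $\kappa>1/2$. The first condition is the one under which our local estimates hold.
\begin{equation}\label{hyp.K}\tag{$H_K$}
|V-E|\le K\quad\text{and}\quad|\nu-h|\le K\quad\text{everywhere, for a constant }K>0.
\end{equation}
The remaining conditions describe the counterexample. We fix a smooth even function $\phi:\R\to(0,1]$ with $\phi(0)=1$ and $\phi(x)=e^{-|x|}$ for $|x|\ge1/2$. We define $V_0\in C_c^\infty(-1,1)$ by
\begin{align*}
\phi''=(V_0+1)\phi.
\end{align*}
For $\gamma\in C_c^\infty(-1,1)$ and $t\in\R$ we put
\begin{align*}
j_t(x)=\int_{-\infty}^x(t-\gamma)\phi^\beta,\qquad
Q(t)=\frac{\int_\R j_t^2\,\phi^{2-2\beta}}{\int_\R\phi^2}.
\end{align*}
The function $j_t$ is bounded, and $Q(t)$ is finite because $\beta<1$. We require
\begin{equation}\label{hyp.gamma}\tag{$H_\gamma$}
\int_\R\gamma\phi^\beta=\int_\R\phi^\beta\qquad\text{and}\qquad Q(-1)<Q(1).
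\end{equation}

\begin{lemma}
There exists $\gamma\in C_c^\infty(-1,1)$ satisfying \eqref{hyp.gamma}.
\end{lemma}

\begin{proof}
Let $S(x)=\int_{-\infty}^x\phi^\beta$ and $\Psi(y)=\int_y^\infty S\phi^{2-2\beta}$. By Fubini's theorem,
\begin{align*}
\big(Q(1)-Q(-1)\big)\int_\R\phi^2
=-4\int_\R S(x)\phi(x)^{2-2\beta}\Big(\int_{-\infty}^x\gamma\phi^\beta\Big)dx
=-4\int_\R\gamma\,\Psi\phi^\beta.
\end{align*}
Since $\Psi$ is strictly decreasing, $\phi^\beta$ and $\Psi\phi^\beta$ are linearly independent on $(-1,1)$. We can therefore prescribe $\int\gamma\phi^\beta=\int\phi^\beta$ and $\int\gamma\Psi\phi^\beta=-1$ at the same time.
\end{proof}

We fix such a $\gamma$. For an integer $n\ge10$ we set
\begin{align*}
L=n^2,\qquad\eps=e^{-\sqrt n},
\end{align*}
and we let $V_n$ and $h_n$ be the $L$-periodic functions given on $[-L/2,L/2]$ by
\begin{align*}
V_n(x)=V_0(x)+V_0(n-x),\qquad h_n(x)=\eps\big(\gamma(x)-\gamma(n-x)\big).
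\end{align*}
They vanish outside of the \textbf{wells}, by which we mean $[-1,1]$, $[n-1,n+1]$ and their translates by $L\Z$. Our condition on the data is
\begin{equation}\label{hyp.n}\tag{$H_n$}
f\in C(\T_L;\R^2),\qquad\norm{V-V_n}\le e^{-n^3},\qquad\norm{h-h_n}\le e^{-n^3}.
\end{equation}

\begin{remark}\label{rem.reflect}
Exchanging the two players and replacing $x$ by $n-x$ maps solutions to solutions and preserves \eqref{hyp.n}. This \textbf{reflection} replaces $(W,r,V,h)$ by $(W,r,V,-h)(n-\cdot)$. It leaves $E$ unchanged, changes the sign of $\nu$, and exchanges the two wells.
\end{remark}

\section{A-priori estimates, existence and non-existence}

We begin with the range of $\kappa$ in which the gradient can be estimated.

\begin{lemma}\label{lem.grad}
Let $\kappa\le1/2$, and let $(u,\lambda)$ be a solution of \eqref{erg} on $\T$ with $\norm f\le F$. Then $\norm{u'}\le C$, where $C=C(\kappa,F)$.
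\end{lemma}

\begin{proof}
By \eqref{maxprin}, $|\lambda_i-f_i|\le2F$. If $|\kappa|\le1/2$, then $A_+\ge0\ge A_-$, so \eqref{pq} gives $p'\ge-C$. As $p$ is $1$-periodic and has a zero, $\norm p\le C$. The function $q$ then solves a linear equation with bounded coefficients and has a zero, so $\norm q\le C$.

Now let $\kappa<-1/2$, and set $P=\max u_1'u_2'\ge0$. At a point where $|u_i'|=\norm{u'}$ we have $u_i''=0$, and so $\frac12\norm{u'}^2\le|\kappa|P+C$. Moreover,
\begin{align*}
(u_1'u_2')'=(\kappa+\tfrac12)\,u_1'u_2'\,p+(\lambda_1-f_1)u_2'+(\lambda_2-f_2)u_1'.
\end{align*}
At a maximum point of $u_1'u_2'$ the left-hand side vanishes and $p^2\ge4P$, so $P^{3/2}\le C\norm{u'}$. The two inequalities together bound $\norm{u'}$.
\end{proof}

From here until Theorem \ref{thm.main} we assume $\kappa>1/2$. The next lemma is our substitute for the Harnack inequality. It requires no bound on $r$.

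\begin{lemma}\label{lem.doubling}
Consider a solution of \eqref{erg} on any circle for which \eqref{hyp.K} holds, and set $M(y)=\max_{[y,y+1]}W$. Then for all $x,y\in\R$,
\begin{align*}
W(x)+|W'(x)|+|J(x)|^{1/\beta}\le Ce^{C|x-y|}M(y),\qquad C=C(\beta,K).
\end{align*}
\end{lemma}

\begin{proof}
The function $N=|G|+W^2+|J|^{2/\beta}$ is locally Lipschitz. Since $W\le N^{1/2}$, $|J|\le N^{\beta/2}$ and $\beta<1$, each of
\begin{align*}
J^2W^{2-2\beta},\qquad|J|W^{2-\beta},\qquad|J|^{2/\beta-1}W^\beta
\end{align*}
is at most $N$. The first bound gives $(W')^2\le CN$. Together with the other two, \eqref{red} and \eqref{energy}, this gives $|N'|\le CN$ a.e. By Gronwall's inequality, it suffices to find one point of $I=[y,y+1]$ at which $N\le CM(y)^2$.

We normalize so that $M(y)=1$. By the mean value theorem, $|W'|\le1$ at some point of $I$, and by \eqref{red} the oscillation of $J$ on $I$ is at most $K$. It thus remains to bound $a=\min_I|J|$. We may assume $a^2\ge2K$. Then $r^2\ge a^2W^{-2\beta}\ge2K$ on $I$, and hence
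\begin{align*}
W''\ge\tfrac12r^2W\ge\tfrac12a^2W^{1-2\beta}\quad\text{on }I.
\end{align*}
This inequality is unchanged if we reverse the orientation of $I$, so we may suppose that $W'\ge0$ at the midpoint of $I$. Let $w\in(0,1]$ be the value of $W$ there. On the right half of $I$ the function $W$ is strictly increasing, and multiplying by $W'$ and integrating gives
\begin{align*}
(W')^2\ge\frac{a^2}{2-2\beta}\big(W^{2-2\beta}-w^{2-2\beta}\big).
\end{align*}
Separating variables, we obtain
\begin{align*}
a\le C\int_w^1\frac{ds}{\sqrt{s^{2-2\beta}-w^{2-2\beta}}}
=Cw^\beta\int_1^{1/w}\frac{ds}{\sqrt{s^{2-2\beta}-1}}
\le Cw^\beta(1+w^{-\beta})\le C,
\end{align*}
which completes the proof.
\end{proof}

\begin{lemma}\label{lem.limit}
Consider a sequence of solutions of \eqref{erg}, on circles of any lengths, which satisfy \eqref{hyp.K} with the same $K$ and are normalized by $\max_{[-1,1]}W=1$. Suppose that along the sequence $V\to V_0$ and $J\to0$ locally uniformly on $\R$, and that $\liminf E\ge-1$. Then $E\to-1$ and $W\to\phi$ in $C^1_{\mathrm{loc}}(\R)$.
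\end{lemma}

\begin{proof}
By Lemma \ref{lem.doubling} and \eqref{energy}, the functions $W$, $W'$, $G$ and $G'$ are locally bounded, uniformly along the sequence. So every subsequence has a further subsequence along which $E\to\bar E\ge-1$, and $W\to\bar W\ge0$ and $G\to\bar G$ locally uniformly. Since $J\to0$ and $\beta<1$, we also have
\begin{align}\label{slope}
(W')^2\to\bar G\quad\text{locally uniformly}.
\end{align}
The open set $\{\bar W>0\}$ is not empty. On its compact subsets $r\to0$ uniformly, so there $W\to\bar W$ in $C^2$ and
\begin{align}\label{linear}
\bar W''=(V_0-\bar E)\bar W.
\end{align}

Suppose that a component of $\{\bar W>0\}$ has a finite endpoint $z$. On this component $\bar W$ agrees with a non-trivial solution of the linear equation \eqref{linear} which vanishes at $z$, and such a solution has a non-zero derivative at $z$. Therefore $\bar G(z)>0$. By \eqref{slope}, there are $c,\eta>0$ such that eventually $|W'|\ge c$ on $[z-\eta,z+\eta]$. Since $W$ is positive, this forces $W(z)\ge c\eta$, which contradicts $\bar W(z)=0$. Thus $\bar W>0$ on $\R$.

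The Wronskian $\omega=\phi\bar W'-\phi'\bar W=\phi^2(\bar W/\phi)'$ satisfies $\omega'=-(1+\bar E)\phi\bar W\le0$. If $\omega$ were negative somewhere, then $\bar W/\phi$ would tend to $-\infty$ at $+\infty$. If it were positive somewhere, the same would happen at $-\infty$. Hence $\omega\equiv0$, so $\bar E=-1$ and $\bar W$ is a multiple of $\phi$. The normalization gives $\bar W=\phi$.
\end{proof}

By an \textbf{admissible sequence} we mean a choice, for each $n$ in an infinite set of integers, of data satisfying \eqref{hyp.n} and of a corresponding solution of \eqref{erg}. We will show that there is no such sequence. We suppress the index $n$ on the solutions, take all limits as $n\to\infty$, and write $C$ and $c$ for positive constants independent of $n$. We also set
\begin{align*}
\sigma=E+1.
\end{align*}
The data of an admissible sequence are uniformly bounded. By \eqref{maxprin} and \eqref{flux}, condition \eqref{hyp.K} therefore holds with a fixed $K$, and $|\nu|+\norm h\le C\eps$. We will often use that $e^{-cn}=o(\eps^2)$ for each $c>0$.

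\begin{proposition}\label{prop.lower}
Every admissible sequence satisfies, after passing to a subsequence and possibly applying the reflection of Remark \ref{rem.reflect},
\begin{align*}
\sigma\to0,\qquad\frac\nu\eps\to1,\qquad\liminf\frac\sigma{\eps^2}\ge Q(1).
\end{align*}
\end{proposition}

\begin{proof}
\textit{Step 1: a lower bound for $\sigma$.} Let
\begin{align*}
\Phi(x)=\sum_{k\in\Z}\big(\phi(x-kL)+\phi(x-n-kL)\big).
\end{align*}
Outside of the wells $\Phi''=\Phi$. In each well $\Phi\ge c$, and the terms centered at the other wells add up to at most $Ce^{-n}$. Together with \eqref{hyp.n}, this shows that $|\Phi''-(V+1)\Phi|\le Ce^{-n}\Phi$. Multiplying the equation for $W$ by $\Phi$ and integrating by parts, we get
\begin{align*}
\int_{\T_L}(r^2-\sigma)W\Phi=\int_{\T_L}\big(\Phi''-(V+1)\Phi\big)W,
\end{align*}
and so
\begin{align}\label{rayleigh}
\sigma\ge\frac{\int_{\T_L}r^2W\Phi}{\int_{\T_L}W\Phi}-Ce^{-n}.
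\end{align}
In particular $\liminf E\ge-1$.

\textit{Step 2: the dominant well.} We normalize so that the maximum of $W$ over the wells is $1$. After passing to a subsequence and reflecting if necessary, this maximum is attained in $[-1,1]$. Lemma \ref{lem.doubling} gives $\norm W\le Ce^{Cn^2}$, so by \eqref{flux} and \eqref{hyp.n},
\begin{align}\label{smallflux}
\norm J\le C\eps+Cn^2e^{-n^3}e^{Cn^2}\le C\eps.
\end{align}
Lemma \ref{lem.limit} now shows that $\sigma\to0$ and $W\to\phi$ in $C^1_{\mathrm{loc}}(\R)$.

For large $n$ we thus have $W''\ge\frac14W$ outside of the wells. On any interval $[x_1,x_2]$ on which this inequality holds, the maximum principle gives
\begin{align}\label{comparison}
W(x)\le W(x_1)e^{-(x-x_1)/2}+W(x_2)e^{-(x_2-x)/2}.
\end{align}
Writing $D(x)$ for the distance from $x$ to the wells, we deduce that
\begin{align}\label{decay}
W(x)\le2e^{-D(x)/2},\qquad x\in\R.
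\end{align}
By Lemma \ref{lem.doubling} it follows that $|J(\pm n/2)|\le Ce^{-\beta n/4}=o(\eps)$. Integrating the equation for $J$, we find
\begin{align*}
\frac\nu\eps\int_{-n/2}^{n/2}W^\beta-\int_{-n/2}^{n/2}\frac h\eps\,W^\beta\to0.
\end{align*}
By \eqref{decay} and dominated convergence, the two integrals tend to $\int\phi^\beta$ and $\int\gamma\phi^\beta$. These are equal by \eqref{hyp.gamma}, so $\nu/\eps\to1$. Integrating from $-n/2$ to $x$ instead, we see that $J/\eps\to j_1$ locally uniformly.

\textit{Step 3: the other well.} We claim that $\max_{[n-1,n+1]}W\to0$. Otherwise this maximum is bounded below along a subsequence. The reflected solutions, normalized to have maximum $1$ on $[-1,1]$, then satisfy \eqref{smallflux} and \eqref{decay} with different constants. The argument of Step 2 applies to them and yields $-\nu/\eps\to1$, a contradiction.

By the claim and Lemma \ref{lem.doubling}, $W(n-\cdot)\to0$ locally uniformly. Since $W\le2$, we get
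\begin{align*}
\int_{\T_L}W\Phi=\int_\R\big(W(x)+W(n-x)\big)\phi(x)\,dx\to\int_\R\phi^2.
\end{align*}
Fatou's lemma gives
\begin{align*}
\liminf\frac1{\eps^2}\int_{\T_L}r^2W\Phi\ge\liminf\int_\R\Big(\frac J\eps\Big)^2W^{1-2\beta}\phi\ge\int_\R j_1^2\phi^{2-2\beta}.
\end{align*}
Inserting the last two displays into \eqref{rayleigh} completes the proof.
\end{proof}

The upper bound does not assume that the well at the origin is dominant. It relies instead on the fact that the arc to the left of this well is much longer than the arc to its right.

\begin{proposition}\label{prop.upper}
If an admissible sequence satisfies $\sigma\to0$ and $\nu/\eps\to t\in\R$, then
\begin{align*}
\limsup\frac\sigma{\eps^2}\le Q(t).
\end{align*}
\end{proposition}

\begin{proof}
We now normalize by $\max_{[-1,1]}W=1$, and we take $n$ so large that $E\le-\frac14$ and $W''\ge\frac14W$ outside of the wells.

\textit{Step 1: the long arc.} By periodicity and Lemma \ref{lem.doubling}, $W(n+1-L)=W(n+1)\le Ce^{Cn}$. Applying \eqref{comparison} on $[n+1-L,-1]$, we get
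\begin{align*}
W(-L/2)\le Ce^{Cn-n^2/4}.
\end{align*}
On the other hand, Lemma \ref{lem.doubling} gives $M(-3n)\ge ce^{-Cn}$. For large $n$ there is therefore a point of $[-3n,-3n+1]$ at which $W>W(-L/2)$. By convexity, $W'>0$ on $[-3n+1,-1]$. On this interval $w=W'/W$ is positive and satisfies $w'\ge\frac14-w^2$, so $w'\ge\frac3{16}$ wherever $w\le\frac14$. Hence $w\ge\frac14$ on $[-3n+3,-1]$, and in particular
\begin{align}\label{growth}
W(y)\le e^{-(x-y)/4}W(x),\qquad-2n-1\le y\le x\le-1.
\end{align}
Thus $M(-2n-1)=W(-2n)$, and Lemma \ref{lem.doubling} gives $|J(-2n)|\le CW(-2n)^\beta$. For $x\in[-n,-1]$, we conclude from \eqref{red} and \eqref{growth} that
\begin{align*}
|J(x)|\le CW(-2n)^\beta+C\eps\int_{-2n}^xW^\beta\le C\big(e^{-\beta n/4}+\eps\big)W(x)^\beta.
\end{align*}
We have shown that
\begin{align}\label{left}
|r(x)|\le C\eps\quad\text{and}\quad W(x)\le e^{(x+1)/4},\qquad x\in[-n,-1].
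\end{align}

Since $|J(-1)|\le C\eps$, $|J'|\le C\eps W^\beta$, and $W$ is locally bounded uniformly in $n$, we have $J\to0$ locally uniformly. So Lemma \ref{lem.limit} applies. By \eqref{left}, $J(-n)=o(\eps)$, and integrating the equation for $J$ from $-n$ we obtain, by dominated convergence,
\begin{align}\label{limits}
W\to\phi\quad\text{in }C^1_{\mathrm{loc}}(\R),\qquad\frac J\eps\to j_t\quad\text{and}\quad\frac r\eps\to j_t\phi^{-\beta}\quad\text{locally uniformly}.
\end{align}

\textit{Step 2: the energy to the right of the well.} Suppose that the conclusion fails. Along a subsequence we then have $\sigma>0$ and $\eps^2/\sigma\to\tau\in[0,\infty)$, where $\tau Q(t)<1$. In particular $\eps^2\le C\sigma$, and
\begin{align*}
\delta:=\int_\R\big(\phi^2-\tau j_t^2\phi^{2-2\beta}\big)>0.
\end{align*}
On $[-n,n-1]$ we have $|V-V_0|\le e^{-n^3}$, and the Wronskian $\omega=\phi W'-\phi'W$ satisfies
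\begin{align*}
\omega'=(r^2-\sigma+V-V_0)\phi W.
\end{align*}
Moreover $|\omega(-n)|\le Ce^{-n}=o(\sigma)$, by \eqref{left} and Lemma \ref{lem.doubling}. For fixed $R\ge1$, dominated convergence, \eqref{left} and \eqref{limits} give
\begin{align*}
\frac{\omega(R)}\sigma\to-\int_{-\infty}^R\big(\phi^2-\tau j_t^2\phi^{2-2\beta}\big).
\end{align*}
We introduce the modified energy
\begin{align*}
\cE=G+EW^2=(W'+W)(W'-W)+\sigma W^2-\frac{J^2W^{2-2\beta}}{1-\beta}.
\end{align*}
At the point $R$ we have $W'+W=e^R\omega$ and $W'-W\to-2e^{-R}$. Therefore
\begin{align}\label{energylimit}
\frac{\cE(R)}\sigma\to2\int_{-\infty}^R\big(\phi^2-\tau j_t^2\phi^{2-2\beta}\big)+e^{-2R}-\frac{\tau j_t(R)^2}{1-\beta}e^{-(2-2\beta)R}.
\end{align}
The right-hand side tends to $2\delta$ as $R\to\infty$.

\textit{Step 3: $W$ cannot stay positive.} In this step the constants $C$ are also independent of $R$. Let $R$ be so large that the limit in \eqref{energylimit} exceeds $\frac32\delta$. For all $n$ which are large enough, depending on $R$, we have
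\begin{align*}
\cE(R)\ge\tfrac32\delta\sigma,\qquad W'(R)<0,\qquad W(R)\le2e^{-R},\qquad|J(R)|\le(\norm{j_t}+1)\eps.
\end{align*}
Let $z\le n-1$ be the largest number such that $\cE\ge0$ on $[R,z]$. On this interval
\begin{align}\label{steep}
(W')^2\ge\cE-EW^2\ge\cE+\tfrac14W^2.
\end{align}
So $W'$ does not change sign there, and $W'\le-\frac12W$. It follows that
\begin{align}\label{right}
W(x)\le2e^{-R}e^{-(x-R)/2}\quad\text{and}\quad|J(x)|\le C\eps,\qquad x\in[R,z].
\end{align}
By \eqref{energy},
\begin{align*}
\cE'=2VWW'-\frac2{1-\beta}(\nu-h)JW^{2-\beta}.
\end{align*}
On $[R,z]$ we have $|V|\le e^{-n^3}$ and $W$ is monotone, so \eqref{right} yields
\begin{align*}
\int_R^z|\cE'|\le e^{-n^3}W(R)^2+C\eps^2e^{-(2-\beta)R}\le Ce^{-R}\sigma.
\end{align*}
We now fix $R$ so large that the right-hand side is at most $\frac12\delta\sigma$. Then $\cE\ge\delta\sigma$ on $[R,z]$, and hence $z=n-1$. By \eqref{steep}, $W'\le-\sqrt{\delta\sigma}\le-c\eps$ on $[R,n-1]$. Together with \eqref{right}, this gives
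\begin{align*}
W(n-1)\le W(n-2)-c\eps\le Ce^{-n/2}-ce^{-\sqrt n}.
\end{align*}
For large $n$ this contradicts $W>0$.
\end{proof}

We can now prove the dichotomy announced in the introduction.

\begin{theorem}\label{thm.main}
Let $\kappa\in\R$.
\begin{enumerate}
\item If $\kappa\le1/2$, then \eqref{erg} has a solution on $\T$ for every $f\in C(\T;\R^2)$.
\item If $\kappa>1/2$, then for every $m\in\N$ and $\eta>0$ there exist $f^*\in C^\infty(\T;\R^2)$ and $\zeta>0$ such that
\begin{align*}
f_2^*(x)=f_1^*(-x),\qquad\norm{f_1^*-f_2^*}_{C^m}\le\eta,
\end{align*}
and \eqref{erg} has no solution on $\T$ for any $f\in C(\T;\R^2)$ with $\norm{f-f^*}\le\zeta$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $\mathcal X$ be the space of $u\in C^1(\T;\R^2)$ with mean zero. For $s\in[0,1]$ and $u\in\mathcal X$, let $T_su$ be the unique $v\in\mathcal X$ such that
\begin{align*}
-v_i''=F_i-\int_\T F_i,\qquad F_i=sf_i-\tfrac12(u_i')^2-\kappa u_1'u_2'.
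\end{align*}
The map $(s,u)\mapsto T_su$ is continuous and compact. The fixed points of $T_s$ are the mean zero solutions of \eqref{erg} with data $sf$, so they are bounded in $\mathcal X$, uniformly in $s$, by Lemma \ref{lem.grad}. If $u$ is a fixed point of $T_0$, then $\lambda=0$ by \eqref{maxprin}. Each $u_i'$ then solves a homogeneous linear first order equation and has a zero, so $u=0$. The derivative of $T_0$ at $0$ vanishes, so the Leray--Schauder degree of $I-T_0$ on any ball around $0$ is $1$. By homotopy invariance, $T_1$ has a fixed point.

For (2), suppose that an admissible sequence exists. By Proposition \ref{prop.lower}, we may assume that $\sigma\to0$, $\nu/\eps\to1$ and $\liminf\sigma/\eps^2\ge Q(1)$. The reflected sequence is admissible, has the same $\sigma$, and satisfies the hypotheses of Proposition \ref{prop.upper} with $t=-1$. Therefore
\begin{align*}
Q(1)\le\liminf\frac\sigma{\eps^2}\le\limsup\frac\sigma{\eps^2}\le Q(-1),
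\end{align*}
which contradicts \eqref{hyp.gamma}. We conclude that for all large $n$, no data satisfying \eqref{hyp.n} admit a solution.

It remains to rescale. We define $f^*$ on $\T$ by
\begin{align*}
(f_1^*+f_2^*)(x)=\frac{L^2}{A_+}V_n\Big(Lx+\frac n2\Big),\qquad
(f_1^*-f_2^*)(x)=\frac{L^2}{\sqrt{A_+A_-}}h_n\Big(Lx+\frac n2\Big).
\end{align*}
The first function is even and the second is odd, so $f_2^*(x)=f_1^*(-x)$. Moreover $\norm{f_1^*-f_2^*}_{C^m}\le C_mn^{2m+4}e^{-\sqrt n}$, which is at most $\eta$ if $n$ is large. We fix such an $n$. If $\zeta$ is small enough and $\norm{f-f^*}\le\zeta$, then $y\mapsto L^{-2}f((y-n/2)/L)$ satisfies \eqref{hyp.n}, and so \eqref{erg} has no solution with data $f$.
\end{proof}

Because non-existence holds on a ball in the uniform norm, it also constrains the discounted and the time-dependent systems
\begin{align}
\rho u_i-u_i''+\tfrac12(u_i')^2+\kappa u_1'u_2'&=f_i^*,\label{discounted}\\
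-\partial_tu_i-u_i''+\tfrac12(u_i')^2+\kappa u_1'u_2'&=f_i^*.\label{parabolic}
\end{align}

\begin{corollary}\label{cor.discount}
Let $\kappa>1/2$, and let $f^*$ and $\zeta$ be as in Theorem \ref{thm.main}. For every $\rho>0$ the system \eqref{discounted} has a solution in $C^2(\T;\R^2)$, and every such solution satisfies
\begin{align*}
\max_i\osc(\rho u_i)>\zeta.
\end{align*}
Every classical solution of \eqref{parabolic} on $(0,T)\times\T$ satisfies $\max_i\osc\partial_tu_i(t,\cdot)>\zeta$ for all $t\in(0,T)$.
\end{corollary}

\begin{proof}
Consider \eqref{discounted} with data $sf^*$, $s\in[0,1]$. The maximum principle gives $\rho\norm u\le s\norm{f^*}$. For $j\ne i$ we have
\begin{align*}
\big(e^{-u_i/2-\kappa u_j}u_i'\big)'=(\rho u_i-sf_i^*)\,e^{-u_i/2-\kappa u_j},
\end{align*}
and $u_i'$ has a zero, so $\norm{u'}$ is bounded uniformly in $s$. Existence follows from the degree argument in the proof of Theorem \ref{thm.main}, applied on $C^1(\T;\R^2)$ with $(T_su)_i=(\rho-\partial_x^2)^{-1}F_i$.

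A solution of \eqref{discounted} solves \eqref{erg} with $\lambda=\rho u(0)$ and $f=f^*-\rho(u-u(0))$. Similarly, if $u$ solves \eqref{parabolic}, then $u(t,\cdot)$ solves \eqref{erg} with $\lambda=-\partial_tu(t,0)$ and $f=f^*+\partial_tu(t,\cdot)-\partial_tu(t,0)$. In both cases Theorem \ref{thm.main} forces $\norm{f-f^*}>\zeta$.
\end{proof}

Thus no sequence of normalized discounted values $\rho u$ converges uniformly to a constant, so the vanishing discount method fails for every choice of discounted solutions.

\section{Application to ergodic games}

\subsection{Set-up and definition of stationary Nash equilibrium}
The game is specified by running costs $g=(g_1,g_2)\in C(\T;\R^2)$ and an interaction parameter $\theta\ne\pm1$. A stationary strategy is a function in $L^2(\T)$, so in particular all bounded measurable feedbacks are allowed. Given strategies $\alpha=(\alpha_1,\alpha_2)$, the state follows \eqref{basic}, and player $i$ pays at the rate
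\begin{align*}
\ell_i=\tfrac12\alpha_i^2+\theta\alpha_1\alpha_2+g_i.
\end{align*}
The game of the introduction is the case $\theta=0$.

The drift $b=\alpha_1+\alpha_2$ is periodic and locally integrable, so \eqref{basic} has a weak solution which is unique in law (see \cite[Section 5.5]{KS91}). Its invariant probability density on $\T$ is
\begin{align*}
m_b(x)=\frac1{Z_b}\int_x^{x+1}\exp\Big(-\int_x^yb\Big)dy,
\end{align*}
where $Z_b$ is a normalizing constant. This function is positive and absolutely continuous, and $m_b'-bm_b$ is constant. Consequently
\begin{align}\label{invariant}
\int_\T(v''+bv')\,m_b=0,\qquad v\in W^{2,1}(\T).
\end{align}
We define the cost of player $i$ to be
\begin{align*}
\cC_i(\alpha_1,\alpha_2)=\int_\T\ell_i\,m_b.
\end{align*}
By the ergodic theorem, this is the almost sure limit of $\frac1T\int_0^T\ell_i(X_t)\,dt$ as $T\to\infty$.

\begin{definition}
A pair $\alpha\in L^2(\T;\R^2)$ is a \textbf{stationary Nash equilibrium} if for every $\xi\in L^2(\T)$,
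\begin{align*}
\cC_1(\alpha_1,\alpha_2)\le\cC_1(\alpha_1+\xi,\alpha_2)\quad\text{and}\quad\cC_2(\alpha_1,\alpha_2)\le\cC_2(\alpha_1,\alpha_2+\xi).
\end{align*}
\end{definition}

To deduce non-existence of equilibria from Theorem \ref{thm.main}, we need both the usual verification result and its converse.

\begin{proposition}\label{prop.verif}
A pair $\alpha$ is a stationary Nash equilibrium if and only if $s=-(\alpha_1+\alpha_2)$ and $w=\alpha_2-\alpha_1$ agree a.e. with $C^1$ functions of mean zero which satisfy, for some $\mu\in\R^2$,
\begin{align}\label{sw}
\begin{cases}
(1+\theta)s'=\frac{3+2\theta}4s^2-\frac{1-2\theta}4w^2+(\mu_1+\mu_2)-(g_1+g_2),\\
(1-\theta)w'=\frac{1-2\theta}2sw+(\mu_1-\mu_2)-(g_1-g_2).
\end{cases}
\end{align}
\end{proposition}

\begin{proof}
Fix $\alpha$. The operator $v\mapsto v''+bv'$ from $W^{2,1}(\T)$ to $L^1(\T)$ is a compact perturbation of $v\mapsto v''$, so it is Fredholm of index zero. Its kernel consists of the constants, so by \eqref{invariant} its range consists of the functions whose integral against $m_b$ vanishes. The equation
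\begin{align}\label{poisson}
v_i''+bv_i'+\ell_i=\mu_i
\end{align}
therefore has a solution $v_i\in W^{2,1}(\T)$ exactly when $\mu_i=\cC_i(\alpha)$, and $v_i'$ is then unique. Applying \eqref{invariant} to $v_1$ with the drift $b+\xi$, we find
\begin{align*}
\cC_1(\alpha_1+\xi,\alpha_2)-\cC_1(\alpha_1,\alpha_2)=\int_\T\Big((\alpha_1+\theta\alpha_2+v_1')\,\xi+\tfrac12\xi^2\Big)m_{b+\xi}.
\end{align*}
If $\alpha_1+\theta\alpha_2+v_1'=0$ a.e., this is non-negative for all $\xi$. If not, it is negative for $\xi=-(\alpha_1+\theta\alpha_2+v_1')$. The same holds for player $2$, so $\alpha$ is an equilibrium if and only if
\begin{align}\label{foc}
v_1'+v_2'=(1+\theta)s\quad\text{and}\quad v_1'-v_2'=(1-\theta)w\quad\text{a.e.}
\end{align}

Note that $b=-s$ and
\begin{align*}
\ell_1+\ell_2=\tfrac14(s^2+w^2)+\tfrac\theta2(s^2-w^2)+g_1+g_2,\qquad\ell_1-\ell_2=\tfrac12sw+g_1-g_2.
\end{align*}
If \eqref{foc} holds, then $s$ and $w$ have mean zero and agree a.e. with absolutely continuous functions. The sum and the difference of the equations \eqref{poisson} are exactly \eqref{sw}, which in turn shows that $s,w\in C^1$. Conversely, given a mean zero solution of \eqref{sw}, we can use \eqref{foc} to define periodic functions $v_i$. These solve \eqref{poisson}, so $\alpha$ is an equilibrium.
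\end{proof}

\subsection{Games with and without stationary equilibria}
A linear change of variables reduces \eqref{sw} to \eqref{pq}. Passing to linear combinations of the value functions is a standard device for these games, see \cite{BF00,XZ18}.

\begin{theorem}\label{thm.game}
If $\theta<-1$, $\theta=1/2$ or $\theta>1$, then the game has a stationary Nash equilibrium for every $g\in C(\T;\R^2)$.

If $-1<\theta<1/2$, and in particular if $\theta=0$, then for every $m\in\N$ and $\eta>0$ there exists $g^*\in C^\infty(\T;\R^2)$ with $g_2^*(x)=g_1^*(-x)$ and $\norm{g_1^*-g_2^*}_{C^m}\le\eta$, such that the game has no stationary Nash equilibrium for any $g$ in a neighborhood of $g^*$ in $C(\T;\R^2)$.
\end{theorem}

\begin{proof}
Suppose first that $\theta\ne1/2$, so that $\theta<1/2$ or $\theta>1$. Then $1-2\theta$ and $1-\theta$ have the same sign, and we can define
\begin{align*}
\kappa=\frac1{(1+\theta)(1-2\theta)},\qquad
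k=\Big(\frac{(1-2\theta)^3}{(1-\theta)(1+\theta+2\theta^2)}\Big)^{1/2}>0.
\end{align*}
For this $\kappa$,
\begin{align*}
A_+=\frac{(3+2\theta)(1-\theta)}{4(1+\theta)(1-2\theta)},\qquad A_-=\frac{1+\theta+2\theta^2}{4(1+\theta)(1-2\theta)}.
\end{align*}
The substitution $p=\frac{1-2\theta}{1-\theta}s$, $q=kw$ transforms \eqref{sw} into \eqref{pq}, with
\begin{align*}
f_1+f_2=\frac{1-2\theta}{1-\theta^2}(g_1+g_2),\qquad f_1-f_2=\frac k{1-\theta}(g_1-g_2),
\end{align*}
and with the same relation between $\lambda$ and $\mu$. If $\theta<-1$ or $\theta>1$, then $\kappa<0$. If $-1<\theta<1/2$, then $0<(1+\theta)(1-2\theta)\le9/8$, so $\kappa\ge8/9$. The map $g\mapsto f$ multiplies the sum and the difference of the components by non-zero constants. Both assertions therefore follow from Theorem \ref{thm.main} and Proposition \ref{prop.verif}.

If $\theta=1/2$, the equations \eqref{sw} decouple. The second is solved by integration, with $\mu_1-\mu_2=\int_\T(g_1-g_2)$. The first is solved by $s=-\frac32\psi'/\psi$, where $\psi>0$ is the principal eigenfunction of $-\frac94\partial_x^2+g_1+g_2$ on $\T$ and $\mu_1+\mu_2$ is its eigenvalue.
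\end{proof}

\begin{remark}
For $\theta=0$ the counterexample extends to any number $N\ge2$ of players. It suffices to set $g_i=0$ for $i\ge3$, since the only best response of such a player is $\alpha_i=0$. It also bears on games in which each player controls a separate state, $dX^i_t=\alpha_i(X^1_t,X^2_t)\,dt+dB^i_t$ on $\T$ with independent Brownian motions, and pays $\frac12\alpha_i^2+f_1^*(X^i-X^j)$, where $j\ne i$. For functions of $x_1-x_2$, the ergodic Bellman system of this symmetric two-player game is \eqref{erg} with $\kappa=1$ and $f=f^*$. It therefore has no translation invariant solution.
\end{remark}

\begin{remark}
Our results concern exact equilibria in stationary strategies. They do not exclude approximate equilibria in history-dependent strategies, of the kind constructed for other ergodic games in \cite{CR20}. We also leave open the range $1/2<\theta<1$, where the constant $k$ is not real, and the value of the threshold in Theorem \ref{thm.main} on tori of higher dimension.
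\end{remark}

\end{document}
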